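\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\M}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{theorem}{section}

\begin{document}
\title{Locked Partitions with Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partition an $n$-vertex graph into $k$ connected districts whose sizes differ from $n/k$ by at most a \emph{slack} $s$. A recombination move merges two districts and splits them again. Akitaya, Korman, Korten, Souvaine, and T\'oth asked how much slack guarantees that these moves connect all partitions. For Hamiltonian graphs they placed the answer between $n/(3k)$ and $n/k$, and they conjectured that $n/k$ suffices for every biconnected graph.

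We disprove the conjecture for every $k \geq 7$. Biconnected planar graphs can have locked partitions, from which no move is possible, at slack $n/3 - n/k - O(k)$. We also close the Hamiltonian gap to within an additive 1: for $k \geq 16$, every slack below $n/k - 1$ fails on some Hamiltonian planar graph. Finally, we give a hypothesis that can replace biconnectivity. If the graph has a spanning tree of maximum degree $D$, then slack $4D^2n/k$ suffices, and the quadratic dependence on $D$ is necessary. In particular, the slack needed on 3-connected planar graphs is $\Theta(n/k)$. Our constructions adapt the mechanism behind Tucker-Foltz's locked polyomino tilings to districts of unequal size.
\end{abstract}

\newpage
\section{Introduction}\label{secIntro}

To judge whether an electoral map is a gerrymander, one commonly compares it with many random maps of the same state. The state is modeled as a graph of geographic units, and a map as a partition of this graph into connected \emph{districts} of nearly equal population. The random maps are often produced by the \emph{ReCom} Markov chain \cite{ReCom}, each step of which is a \emph{recombination move}: two adjacent districts are replaced by two others with the same union. Such a chain can only sample maps that it can reach.

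When districts must have exactly equal size, it may reach nothing at all. Tucker-Foltz \cite{Locked} constructed \emph{locked} tilings of grids, in which every adjacent pair of tiles can be split in only one way. The usual remedy is to let the sizes vary, and this paper asks how much they must vary.

Let $G$ be a connected graph with $n$ vertices, let $1 \leq k \leq n$, and let $s \geq 0$ be the \emph{slack}. Throughout, we write
\[
L = \max\{1, \lceil n/k - s \rceil\}, \qquad U = \lfloor n/k + s \rfloor .
\]
A partition of $V(G)$ into $k$ districts is \emph{valid} if each district induces a connected subgraph with between $L$ and $U$ vertices. The \emph{metagraph} $\M_s(G,k)$ has the valid partitions as its vertices and the recombination moves as its edges. Following \cite{Locked}, we call a valid partition \emph{locked} if it is an isolated vertex of the metagraph and some other valid partition exists.

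Akitaya, Korman, Korten, Souvaine, and T\'oth \cite{AKKST} began the study of $\M_s(G,k)$ for general graphs, and proved the following.

\begin{theorem}[\cite{AKKST}]\label{thmKnown}
Let $G$ be a connected graph with $n$ vertices.
\begin{enumerate}
\item[(a)] If sizes are unrestricted, any two partitions of $G$ into $k$ nonempty connected districts are joined by a sequence of recombination moves.
\item[(b)] If $G$ is Hamiltonian and $s \geq n/k$, then $\M_s(G,k)$ is connected.
\end{enumerate}
\end{theorem}

They also found Hamiltonian planar graphs whose metagraph is disconnected at slack $n/(3k) - O(1)$. They asked for the least slack that works on all connected, or all biconnected, graphs, and they proposed an extension of part (b).

\begin{conjecture}[\cite{AKKST}]\label{cnjBiconnected}
If $G$ is a biconnected graph with $n$ vertices and $s \geq n/k$, then $\M_s(G,k)$ is connected.
\end{conjecture}

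At this slack a district may shrink to a single vertex or grow to twice its ideal size, so it is hard to picture what could hold a partition in place. Nevertheless, the partition in Figure~\ref{figNecklace} is locked.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.85, v/.style={circle,draw,inner sep=1.8pt}, h/.style={circle,draw,inner sep=1.5pt}]
\node[h,fill=red!35] (x1) at (0,0) {$x_1$};
\node[h,fill=blue!30] (x2) at (6,0) {$x_2$};
\node[h,fill=yellow!60] (x3) at (3,4) {$x_3$};
\foreach \y in {-0.3,0.1,0.5}{
  \node[v,fill=red!35] (a) at (3,\y) {}; \draw (x1)--(a)--(x2);}
\foreach \d in {-0.3,0,0.3}{
  \node[v,fill=blue!30] (a) at ({4.5+(\d)},{2+0.75*(\d)}) {}; \draw (x2)--(a)--(x3);
  \node[v,fill=yellow!60] (a) at ({1.5-(\d)},{2+0.75*(\d)}) {}; \draw (x3)--(a)--(x1);}
\foreach \y in {-0.9,-1.3,-1.7,-2.1}{
  \node[v] (a) at (2.4,\y) {}; \node[v] (b) at (3.6,\y) {};
  \draw (x1)--(a) (b)--(x2); \draw[line width=2pt] (a)--(b);}
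\node at (3,0.95) {$Z_1$};
\node at (5.35,2.5) {$Z_2$};
\node at (0.65,2.5) {$Z_3$};
\end{tikzpicture}
\caption{\label{figNecklace}A counterexample to Conjecture~\ref{cnjBiconnected} with $n = 56$, $k = 7$, and $s = 8$. Each set $Z_i$ has 15 vertices, of which three are drawn. The districts are the three sets $\{x_i\} \cup Z_i$ and the four bold edges. Any size from 1 to 16 is allowed.}
\end{figure}

The idea comes from the spiral tilings of \cite{Locked}. There, the union of two tiles consists of a narrow zone of contact and some long paths trailing away from it, and the weights of those paths leave only one way to divide the zone. That argument uses the fact that both tiles have a prescribed size. It turns out that an upper bound can play the same role. If we fill some districts exactly to the cap $U$, then any two of them behave as under exact balance. If the remaining districts touch them only at vertices that cannot be given away, then the spare capacity elsewhere in the map never reaches them. We use this principle, together with a general connectivity proof, to address the question of \cite{AKKST}:
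\begin{center}
\emph{How much slack guarantees that the metagraph is connected?}
\end{center}
There are two reasons to want the answer.
\begin{enumerate}
\item Relaxing balance is the most natural repair for a reducible chain, and one should know when the repair is guaranteed to work.
\item For an arbitrary number of districts, the earlier guarantees with a size cap need a Hamiltonian cycle. Geographic adjacency graphs are typically planar and close to triangulated, but they need not be Hamiltonian.
\end{enumerate}

\begin{table}[H]
\centering\small
\begin{tabular}{r|l|l}
Class of graphs & Can be disconnected at & Always connected from\\
\hline
Connected ($k \geq 3$) & $n - k - n/k$ & $n - k + 1 - n/k$ \cite{AKKST}\\
Biconnected planar ($k \geq 7$) & $n/3 - n/k - O(k)$ & as above\\
$r$-connected ($k > 2r^2$) & $n/r^2 - n/k - O(k)$ & as above\\
Hamiltonian ($k \geq 16$) & every $s < n/k - 1$ & $n/k$ \cite{AKKST}\\
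Spanning tree of degree $D$ & $\Omega(D^2 n/k)$ & $4D^2 n/k$\\
3-connected planar ($k \geq 12$) & $n/(3k) - 1$ & $36n/k$
\end{tabular}
\caption{\label{tabSummary}The slack needed for connectivity. Entries without a citation are proved here. Each entry in the middle column is attained by arbitrarily large graphs.}
\end{table}

Table~\ref{tabSummary} collects the results. For each of its classes, with $r$ fixed, the necessary slack is determined up to a constant factor. Increasing $s$ adds vertices to the metagraph as well as edges, so connectivity need not be monotone in $s$. The right column holds for the stated slack and every larger one.

In Section~\ref{secConnected} we prove the basic locking lemma and dispose of general connected graphs. In Section~\ref{secBiconnected} we refute Conjecture~\ref{cnjBiconnected}. It remains false for planar graphs of maximum degree 14, and for $r$-connected graphs with any fixed $r$.

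In Section~\ref{secHamiltonian} we show that Theorem~\ref{thmKnown}(b) is essentially optimal. A Hamiltonian cycle must visit every part of a full district, which exposes that district to its neighbors. We protect it using districts with long trailing paths.

In Section~\ref{secTrees} we prove our positive result: a spanning tree of bounded degree brings the necessary slack down to $O(n/k)$. We then give matching examples among trees and among planar triangulations.

\subsection{Related Work on Recombination with Slack}

For three districts and slack $\pm 1$, connectivity was proved by Cannon \cite{Cannon} on triangular regions of the triangular lattice, with simply connected districts. Akitaya et al.\ \cite{Grids} simplified and strengthened this result, and extended it to rectangular grids. Cannon suggests bounded-degree Hamiltonian triangulations, and eventually all planar triangulations, as further targets. With no size constraints, single-vertex moves already connect the partitions of a biconnected graph \cite{Switch}.

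On the negative side, Emre, Jerison, and Veomett \cite{EJV} give locked partitions of bounded-degree triangulations into six equal districts. They observe that slack $\pm 1$ unlocks both their examples and the six-tile examples of \cite{Locked}. Gold \cite{Gold} uses heavy regions hanging from thin corridors to make a ReCom step on a grid exponentially unlikely to succeed, even with some slack. This is a statement about probabilities and not about reachability. Districts arranged around a cycle can resist rotation under exact balance, as in an example of Gillman, Platnick, and Randall \cite{GPR}. The three large districts of Figure~\ref{figNecklace} resist rotation in the same way.

Our upper bound owes three ideas to the proof of Theorem~\ref{thmKnown}(b) in \cite{AKKST}: counting the fragments into which districts break a spanning structure, cutting a large district near its center, and using a one-vertex district to split a neighbor.

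\section{Connected Graphs}\label{secConnected}

Call a district \emph{full} if it has exactly $U$ vertices. Call a pair of districts \emph{rigid} if their union has no other partition into two connected sets with sizes in $[L,U]$.

\begin{lemma}\label{lemSeal}
Let $A$ and $B$ be districts, with $B$ full. Suppose that some vertex $x \in B$ is an endpoint of every edge between $A$ and $B$, and that every component of $G[B] - x$ has fewer than $\abs{A}$ vertices. Then the pair $A, B$ is rigid. In particular, two full districts joined by a single edge form a rigid pair.
\end{lemma}

\begin{proof}
After recombining $A$ and $B$, let $W$ be the new district that does not contain $x$. The other new district has at most $U = \abs{B}$ vertices, so $\abs{W} \geq \abs{A}$. The set $W$ lies in one component of $G[A \cup B] - x$. These components are $A$ and the components of $G[B] - x$, and only $A$ is large enough. Hence $W = A$.
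\end{proof}

This already shows that no meaningful size cap works for all connected graphs.

\begin{proposition}\label{proDoubleStar}
For all $k \geq 3$ and $n \geq 3k$, there is an $n$-vertex tree $G$ such that $\M_s(G,k)$ is disconnected for $s = n - k - n/k$.
\end{proposition}

\begin{proof}
Here $L = 1$ and $U = n - k$. Take adjacent vertices $x$ and $y$, and attach $U - 1$ leaves to $x$ and $k - 1$ leaves to $y$. Let $B$ consist of $x$ and its leaves. In a partition that has $B$ as a district, the other $k - 1$ districts divide a star on $k$ vertices, so the district of $y$ has two vertices. Such partitions are valid, and by Lemma~\ref{lemSeal} no move changes $B$. On the other hand, making one leaf of $x$ a district and dividing the star of $y$ into $k - 2$ districts also gives a valid partition.
\end{proof}

With one more unit of slack the size constraints become vacuous, and Theorem~\ref{thmKnown}(a) applies.

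\section{Biconnected Graphs}\label{secBiconnected}

In a biconnected graph, a full district cannot hide behind a single vertex. We therefore use several full districts, and let them touch each other.

Suppose $V(G)$ is partitioned into a set of \emph{hubs} and sets $R, Z_1, \dots, Z_p$, so that
\begin{itemize}
\item no edge joins two different sets among $R, Z_1, \dots, Z_p$, and
\item for any two hubs, at most one $Z_j$ contains neighbors of both.
\end{itemize}
Call a valid partition \emph{saturated} if each hub $x$ lies in a full district $B_x$ that contains no other hub and no vertex of $R$, and all remaining districts are contained in $R$. The numbers $\abs{B_x \cap Z_j}$ are its \emph{shares}.

\begin{lemma}\label{lemHubs}
Let $\mathcal{P}$ be a saturated partition and $b$ an integer with $2b < U$. Suppose that
\begin{enumerate}
\item[(i)] every component of every $G[Z_j]$ has at most $b$ vertices, or every share of $\mathcal{P}$ is at most $b$; and
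\item[(ii)] $L > b$, or the districts of $\mathcal{P}$ inside $R$ are the components of $G[R]$ and each has more than $b$ vertices.
\end{enumerate}
Then every partition reachable from $\mathcal{P}$ is saturated and has the same shares.
\end{lemma}

\begin{proof}
We show that a single move preserves saturation, the shares, and conditions (i) and (ii). This is clear for a move on two districts inside $R$. Under the second alternative of (ii) there is no such move.

Next consider a district $A \subseteq R$ and a hub district $B_x$. All edges between them end at $x$. Each component of $G[B_x] - x$ lies in a single $Z_j$, so by (i) it has at most $b$ vertices. By (ii), $\abs{A} > b$. Lemma~\ref{lemSeal} shows that the pair is rigid.

Finally, recombine $B_x$ and $B_y$. Their union has $2U$ vertices, so both new districts are full. A connected subset of the union that avoids $x$ and $y$ lies in a single $Z_j$, so by (i) it has at most $2b < U$ vertices. Thus each new district contains exactly one hub, and the new partition is saturated. In a saturated partition, the district of a hub meets only those $Z_j$ that contain a neighbor of that hub. So a share of $x$ or $y$ can change only in a set $Z_j$ containing neighbors of both. There is at most one such set, and the shares in it are determined by the other shares, because each hub's shares sum to $U - 1$.
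\end{proof}

\begin{theorem}\label{thmBiconnected}
Conjecture~\ref{cnjBiconnected} is false. More precisely:
\begin{enumerate}
\item[(a)] Let $k \geq 7$ and $U \geq 16$. There is a biconnected planar graph on $n = 3U + 2(k-3)$ vertices with a locked partition into $k$ districts at slack
\[
s = \frac{n - 2k + 6}{3} - \frac{n}{k} \geq \frac{n}{k}.
\]
\item[(b)] Let $k \geq 12$ be divisible by 4. There are arbitrarily large biconnected planar graphs of maximum degree 14 with a locked partition into $k$ districts at a slack $s \geq n/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take integers $g \geq 3$, $h \geq 2$, $b \geq 1$, and $q \geq 0$, and hubs $x_1, \dots, x_g$ indexed modulo $g$. Join $x_i$ to $x_{i+1}$ by $h$ paths with $b$ new internal vertices each, and let $Z_i$ be the set of these $hb$ vertices. Add $q$ further paths, each joining two consecutive hubs and having $b + 1$ new internal vertices, and let $R$ be the set of those vertices. The graph is planar and biconnected. Put
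\[
U = hb + 1, \qquad k = g + q, \qquad n = gU + q(b+1), \qquad s = U - n/k,
\]
and assume $U \geq 2n/k$. Then $s \geq n/k$ and $L = 1$.

The sets $\{x_i\} \cup Z_i$ and the components of $G[R]$ form a saturated partition that satisfies the hypotheses of Lemma~\ref{lemHubs}. No other saturated partition has the same shares, so it is an isolated vertex of the metagraph. Using the sets $\{x_{i+1}\} \cup Z_i$ instead gives a second valid partition. Hence the first is locked.

For (a), take $g = 3$, $h = U - 1$, $b = 1$, and $q = k - 3$. The assumption $U \geq 2n/k$ reads $(k-6)U \geq 4(k-3)$, which holds for $k \geq 7$ and $U \geq 16$.

For (b), take $g = k/4$, $h = 4$, and $q = 3g$, with three of the $q$ paths between each pair of consecutive hubs. Every hub has degree 14. Now $U = 4b + 1$ and $n/k = (7b+4)/4$, so the assumption holds for all $b \geq 2$.
\end{proof}

For large $n$, the cap in part (a) is about $k/3$ times the ideal size. Hence no constant multiple of $n/k$ repairs the conjecture. Higher connectivity does not repair it either.

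\begin{theorem}\label{thmRConnected}
Let $r \geq 2$ and $k > 2r^2$. There are arbitrarily large $r$-connected graphs $G$ such that $\M_s(G,k)$ is disconnected for $s = (n - 2k)/r^2 + 2 - n/k$.
\end{theorem}

\begin{proof}
Arrange $r^2$ hubs in an $r \times r$ array, and let $a$ be a large integer. For each row and each column, create an independent set $Z_j$ of $ra$ vertices, all joined to the $r$ hubs of that row or column. Let $R$ consist of $k - r^2$ disjoint edges, with all their endpoints joined to the hubs of the first row. Put $U = 2a + 1$. Then $n = r^2U + 2(k - r^2)$, and the stated slack equals $U - n/k$. Since $k > 2r^2$ and $a$ is large, $U \geq 2n/k$, so $L = 1$.

If fewer than $r$ vertices are deleted, then every $Z_j$ keeps a vertex and some column keeps all its hubs. Each surviving hub is connected to that column through its row, and every other surviving vertex is adjacent to a surviving hub. So $G$ is $r$-connected.

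Give each hub $a$ vertices from its row set and $a$ from its column set, and make each edge of $R$ a district. Lemma~\ref{lemHubs} applies with $b = 1$. To get a saturated partition with different shares, give row share $a + 1$ and column share $a - 1$ to the hubs in positions $(1,1)$ and $(2,2)$, and do the opposite in positions $(1,2)$ and $(2,1)$. The two partitions lie in different components.
\end{proof}

\section{Hamiltonian Graphs}\label{secHamiltonian}

The graphs above are far from Hamiltonian, and Theorem~\ref{thmKnown}(b) says that this is unavoidable. However, a Hamiltonian cycle no longer guarantees anything once one-vertex districts are forbidden.

\begin{theorem}\label{thmHamiltonian}
Let $k \geq 16$, let $n \geq 5k$ be a multiple of $k$, and let $0 \leq s < n/k - 1$. There is a Hamiltonian planar graph $G$ with $n$ vertices such that $\M_s(G,k)$ is disconnected. Its maximum degree is at most $5 + (U-2)/(L-1)$, and for $k = 16$ it has a locked partition.
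\end{theorem}

In particular, if $s = \varepsilon n/k$ for a fixed $\varepsilon < 1$ and $n/k$ is large, the maximum degree is $O(1/(1-\varepsilon))$, independently of $n$ and $k$.

\begin{proof}
Since $n/k$ is an integer, we may round $s$ down to an integer. Then $U = n/k + s \geq 5$ and $L = n/k - s \geq 2$.

For an integer $a$ with $1 \leq a \leq U/3$, we define a \emph{segment of load $a$}, shown in Figure~\ref{figSegment}. Let $c = \lceil a/(L-1) \rceil$, so that $c \leq a$. Start with a path of the form
\[
P,\ z_0,\ F_1,\ z_1,\ F_2,\ \dots,\ F_c,\ z_c,\ Q .
\]
Each $z_i$ is a single vertex. The \emph{legs} $F_1, \dots, F_c$ are nonempty paths with at most $L - 1$ vertices each and $a$ vertices in total. The \emph{trailing paths} $P$ and $Q$ have $U - c - 1 \geq 2$ vertices in total, divided as evenly as possible, so
\begin{equation}\label{eqTrail}
1 \leq \abs{P}, \abs{Q} \leq \frac{U - c}{2}.
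\end{equation}
Now add the chords $z_{i-1}z_i$ for $1 \leq i \leq c$. The set $P \cup \{z_0, \dots, z_c\} \cup Q$ induces a path with $U$ vertices, which we call the \emph{carrier} of the segment.

\begin{figure}[H]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.2pt,fill=blue!25}, p/.style={draw,rounded corners,minimum width=2cm,fill=blue!25}, f/.style={draw,rounded corners,fill=red!30}]
\node[p] (P) at (-1.7,0) {$P$};
\node[p] (Q) at (7.7,0) {$Q$};
\foreach \i in {0,1,2,3}{\node[v] (z\i) at (2*\i,0) {$z_\i$};}
\foreach \i in {1,2,3}{\node[f] (F\i) at (2*\i-1,0) {$F_\i$};}
\node[circle,draw,inner sep=2pt,fill=red!30] (x) at (3,1.5) {$x$};
\draw (P)--(z0)--(F1)--(z1)--(F2)--(z2)--(F3)--(z3)--(Q);
\draw (x)--(F1) (x)--(F2) (x)--(F3);
\draw (z0) to[bend right=45] (z1);
\draw (z1) to[bend right=45] (z2);
\draw (z2) to[bend right=45] (z3);
\end{tikzpicture}
\caption{\label{figSegment}A segment with three legs. The Hamiltonian cycle runs from left to right. The carrier is blue, and the legs belong to the district of $x$.}
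\end{figure}

Write $U - 2 = a_1 + a_2 + a_3$ with the terms as equal as possible, so that $1 \leq a_j \leq U/3$. Let $S_j$ and $S_j'$ be segments of load $a_j$, and let $R$ be a path with $n - 8U$ vertices. Concatenate
\[
R,\ x,\ x',\ S_1',\ S_2',\ S_3',\ S_1,\ S_2,\ S_3,\ y',\ y
\]
into a cycle, where $x, x', y, y'$ are single vertices. Join $x$ to one vertex in each leg of $S_1, S_2, S_3$, and join $y$ to one vertex in each leg of $S_1', S_2', S_3'$. This defines $G$.

The cycle is Hamiltonian. For a planar drawing, put the chords at $x$ and the chords within the $S_j'$ inside the cycle, and all other chords outside. The vertices $x$ and $y$ have degree at most $2 + \sum_j \lceil a_j/(L-1) \rceil \leq 5 + (U-2)/(L-1)$, and all others have degree at most 4.

Let $X$ consist of $x$, $x'$, and the legs joined to $x$, and define $Y$ in the same way from $y$ and $y'$. Then $X$, $Y$, and the six carriers are eight full districts that together cover $V(G) \setminus R$. The path $R$ can be cut into $k - 8$ districts of allowed size, because
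\[
\abs{R} - (k-8)L = (k - 16)s \geq 0 \qquad\text{and}\qquad (k-8)U - \abs{R} = ks \geq 0 .
\]
We claim that, in any valid partition containing the eight full districts, every adjacent pair involving one of them is rigid. By symmetry between $X$ and $Y$, which are not adjacent, there are three cases.

\emph{Two full districts joined by a single edge.} This covers consecutive carriers, and also $X$ with the carrier of $S_1'$. Lemma~\ref{lemSeal} applies.

\emph{The district $X$ and a district in $R$.} The only edge between them ends at $x$, and each component of $G[X] - x$ has at most $L - 1$ vertices. Lemma~\ref{lemSeal} applies again.

\emph{The district $X$ and the carrier $C$ of a segment $S \in \{S_1, S_2, S_3\}$.} After a recombination, both new districts are full. Let $W'$ be the one containing $x$, and let $W$ be the other. The only component of $G[X \cup C] - x$ with at least $U$ vertices is $S$, so $W \subseteq S$.

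Suppose some $z_i$ lies in $W'$. Since $z_i$ separates $S$, the set $W$ lies on one side of it and misses $P$ or $Q$ entirely. Moreover, $W'$ contains a path from $x$ to $z_i$, and this path uses a vertex in a leg of $S$. By \eqref{eqTrail} and $c \leq a \leq U/3$,
\[
\abs{W} \leq \frac{U - c}{2} + c + (a - 1) \leq \frac{U + 3a}{2} - 1 < U,
\]
a contradiction. So every $z_i$ lies in $W$. These vertices separate $P \cup Q$ from $x$ in $G[X \cup C]$, so $P \cup Q \subseteq W$ as well. Hence $W = C$, which proves the claim.

No sequence of moves changes the eight full districts. But cutting the Hamiltonian cycle into $k$ equal arcs gives a valid partition in which $X$ is not a district. So the metagraph is disconnected. When $k = 16$, all districts in $R$ must have exactly $L$ vertices, so our partition is locked.
\end{proof}

\section{Graphs with a Spanning Tree of Bounded Degree}\label{secTrees}

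\subsection{A Connectivity Theorem}

\begin{theorem}\label{thmUpper}
Let $G$ be an $n$-vertex graph with a spanning tree of maximum degree at most $D$, where $D \geq 2$. If $1 \leq k \leq n$ and $s \geq 4D^2n/k$, then $\M_s(G,k)$ is nonempty and connected.
\end{theorem}

The graph $G$ itself may have vertices of arbitrarily high degree, so the configuration of Lemma~\ref{lemSeal} can still occur. The point of the proof is that a large district can be blocked in this way along at most $D$ tree edges, and that fewer than $D$ small districts can be trapped behind each such edge.

\begin{proof}
We have $L = 1$ and $U \geq 4D^2n/k \geq 4D^2$. Let $T$ be the spanning tree. Theorem~\ref{thmKnown}(a) gives us the following operation. If $W$ is a connected union of $q$ districts and $\abs{W} \leq U$, then we can \emph{rearrange} $W$, by valid moves, into any partition of $W$ into $q$ connected sets. This settles the case $n \leq U$, so assume $n > U$.

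\medskip\noindent\textbf{Cells.}
Let $u = \lfloor U/(2D) \rfloor$, so $u \geq 2D$. Root $T$ at a leaf. As long as at least $u$ vertices remain, choose a deepest vertex whose remaining subtree has at least $u$ vertices, and remove that subtree as a \emph{cell}. It has at most $1 + (D-1)(u-1)$ vertices. Add the fewer than $u$ leftover vertices to a cell adjacent to them in $T$. This partitions $T$ into subtrees, each with between $u$ and $1 + D(u-1) \leq U/2$ vertices. Since $u > \frac{U}{2D} - 1 \geq \frac{U}{2D}\bigl(1 - \frac{1}{2D}\bigr)$, the number $m$ of cells satisfies
\begin{equation}\label{eqCells}
(D-1)m \leq \frac{(D-1)n}{u} < \frac{2D^2n}{U}.
\end{equation}
In particular $m \leq k$.

An edge of $T$ is \emph{internal} if both its ends lie in the same cell. It is \emph{cut} if its ends lie in different districts. A district is \emph{simple} if it is connected using internal edges alone, that is, if it is a subtree of a cell. A partition is simple if all its districts are. Since $m \leq k \leq n$, simple partitions exist, and they are valid.

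\medskip\noindent\textbf{All simple partitions lie in one component.}
Let $q_X \in \{1, \dots, \abs{X}\}$ be the number of districts in cell $X$. Two simple partitions with the same numbers $q_X$ are connected by rearranging each cell. It therefore suffices to show that, whenever $X \neq Y$, $q_X \geq 2$, and $q_Y < \abs{Y}$, we can transfer one unit from $q_X$ to $q_Y$ and leave the other numbers unchanged.

If $X$ and $Y$ are adjacent in $T$, rearrange $X \cup Y$. Otherwise, let $X'$ be the next cell on the way from $X$ to $Y$, and use induction on the distance. If $q_{X'} < \abs{X'}$, transfer from $X$ to $X'$ and then from $X'$ to $Y$. If $q_{X'} = \abs{X'}$, then $q_{X'} \geq 2$, and we make the same two transfers in the opposite order.

\medskip\noindent\textbf{Every component contains a simple partition.}
Let $\Phi$ denote the number of cut internal edges. Within a given component of the metagraph, choose a partition that minimizes $\Phi$ and, subject to that, the sum of the squares of the district sizes. Suppose it is not simple. We prove three claims and then derive a contradiction by counting districts.

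For each district $B$, fix a spanning tree $T_B$ of $G[B]$ that contains all internal edges with both ends in $B$. Call its other edges \emph{links}. A district has a link exactly when it is not simple. Splitting $B$ at an edge of $T_B$ cuts at most one internal edge, and splitting it at a link cuts none.

\medskip\noindent\emph{Claim 1. If an internal edge $f$ joins distinct districts $A$ and $B$, each of size at most $U/2$, then both are simple.}

Otherwise, delete a link from the tree $T_A + f + T_B$ and take the two components as new districts. This is a valid move that decreases $\Phi$.

\medskip\noindent\emph{Claim 2. At most $D$ internal edges join a given district $B$ to districts of size less than $\abs{B}/2$.}

Let such an edge $f$ join $v \in B$ to a district $A$. Suppose a component $F$ of $T_B - v$ has $\abs{F} > \abs{A}$. Recombine $A$ and $B$ into $F$ and $(A \cup B) \setminus F$. Both sets are connected and smaller than $B$, so the move is valid and decreases the sum of squares. It does not increase $\Phi$, because $f$ is no longer cut and at most one internal edge is newly cut. This contradicts our choice of partition.

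So every component of $T_B - v$ has fewer than $\abs{B}/2$ vertices. At most one vertex $v$ of $T_B$ has this property, and it meets at most $D$ edges of $T$.

\medskip
Now take the vertices that lie in simple districts, together with the internal edges between them. Call the components of this forest \emph{clusters}. A cluster is a subtree of a cell and a union of simple districts.

\medskip\noindent\emph{Claim 3. Every cluster contains at most $D - 1$ districts.}

Suppose a cluster $Z_0$ contains at least $D$ districts. Call a cluster \emph{terminal} if an edge of $T$ joins it to a non-simple district. Any cluster that is not a whole cell is terminal, by way of an internal edge. Follow a path of $T$ from $Z_0$ toward a non-simple district, and let $Z_0, \dots, Z_r$ be the clusters met, up to and including the first terminal one. Then $Z_0, \dots, Z_{r-1}$ are whole cells. Choose an edge $cy$ of $T$ with $c \in Z_r$ and with $y$ in a non-simple district $B$. If $Z_r$ is not a whole cell, choose this edge to be internal.

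We first make $\{c\}$ a district. Throughout, each new district will be a subtree of one of the sets $Z_i$, so $\Phi$ will not change. Note that $c$ has at most $D - 1$ neighbors in $T$ other than $y$.

If $r = 0$, delete the edges of the subtree $Z_0$ at $c$. This leaves at most $D$ subtrees, one of which is $\{c\}$. Delete further edges until the number of subtrees equals the number of districts in $Z_0$, and rearrange $Z_0$ accordingly.

If $r \geq 1$, then for $i = 0, \dots, r - 2$ in turn, we pass the surplus from $Z_i$ to $Z_{i+1}$. Their union has at most $U$ vertices and $q \geq D + 1$ districts. Rearrange it so that $Z_{i+1}$ contains $\min\{q - 1, \abs{Z_{i+1}}\} \geq D$ districts and $Z_i$ contains the rest. At the end, $Z_{r-1} \cup Z_r$ contains at least $D + 1$ districts. In this subtree, delete the edge between $Z_{r-1}$ and $Z_r$ and the edges at $c$. At most $D + 1$ subtrees remain, so we can delete further edges and rearrange as before.

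Now split $B$ at a link into $B_1$ and $B_2$, with $y \in B_1$. Recombine $\{c\}$ and $B$ into $B_1 \cup \{c\}$ and $B_2$. Neither set is larger than $B$, so the move is valid. If $cy$ is internal, then $\Phi$ has decreased. If not, $Z_r$ is a whole cell, so an internal edge joins $c$ to some district $A \subseteq Z_r$. Recombine $A$ and $B_1 \cup \{c\}$ into $A \cup \{c\}$ and $B_1$. This move is also valid, and the two moves together have decreased $\Phi$. Either way we have a contradiction, which proves Claim 3.

\medskip
It remains to count. Call a district \emph{large} if it has more than $U/2$ vertices, \emph{small} if it has at most $U/4$, and \emph{medium} otherwise. Let $\lambda$ and $\mu$ be the numbers of large and medium districts, so that $2\lambda + \mu \leq 4n/U$.

A \emph{group} is either a cluster or a single non-simple district that is not large. The groups partition the districts that are not large, and by Claim 3 each contains at most $D - 1$ of them. By Claim 1 and the maximality of clusters, every internal edge that leaves a group ends in a large district. Each group is of at least one of the following kinds.
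\begin{itemize}
\item No internal edge leaves it. Then it is a union of whole cells, so there are at most $m$ such groups.
\item It contains a medium district. There are at most $\mu$ such groups.
\item An internal edge joins a small district in it to a large district. By Claim 2 there are at most $D\lambda$ such groups.
\end{itemize}
Using $D - 1 \leq D^2/2$ and \eqref{eqCells}, we obtain
\[
k \leq \lambda + (D-1)(m + \mu + D\lambda) \leq \frac{D^2}{2}(2\lambda + \mu) + (D-1)m < \frac{4D^2n}{U} \leq k .
\]
This contradiction completes the proof.
\end{proof}

Every 3-connected planar graph has a spanning tree of maximum degree at most 3, by a theorem of Barnette \cite{Barnette}. We obtain the following.

\begin{corollary}\label{corPlanar}
The metagraph $\M_s(G,k)$ is connected if $G$ is 3-connected and planar and $s \geq 36n/k$. It is also connected if $G$ is any connected graph of maximum degree $\Delta \geq 2$ and $s \geq 4\Delta^2n/k$.
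\end{corollary}

Theorem~\ref{thmUpper} also explains why our examples have hubs. Win \cite{Win} proved that, for $D \geq 3$, a connected graph $G$ has a spanning tree of maximum degree at most $D$ provided that $G - S$ has at most $(D-2)\abs{S} + 2$ components for every vertex set $S$. So if $\M_s(G,k)$ is disconnected for some $s \geq 4D^2n/k$, then deleting some set $S$ from $G$ leaves more than $(D-2)\abs{S} + 2$ components.

\subsection{The Quadratic Dependence Is Necessary}

\begin{theorem}\label{thmQuadratic}
For every $D \geq 8$ there are infinitely many $k$ with the following property. There are arbitrarily large trees $G$ of maximum degree at most $D$ such that $\M_s(G,k)$ is disconnected for some
\[
s \geq \left(\frac{(D-3)^2}{12} - 1\right)\frac{n}{k}.
\]
\end{theorem}

\begin{proof}
Let $h = \lfloor (D-2)/2 \rfloor \geq 3$, and let $g$ and $b$ be positive integers. Start with a path of $g$ hubs. To each hub, attach $h$ pendant paths with $hb$ vertices each. The hub and these paths form a district of size $U = h^2b + 1$. To each hub also attach $h$ new vertices, called \emph{gates}, and to each gate attach $2h$ pendant paths with $b$ vertices each. A gate and its paths form a \emph{territory}, which has $2hb + 1 \leq U$ vertices. The maximum degree is at most $2h + 2 \leq D$.

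Divide every territory into $h + 1$ districts. Then $k = g(h^2 + h + 1)$ and $n = g(3h^2b + h + 1)$, so $n/k \leq 3b$. With $s = U - n/k$ we have $s \geq (h^2/3 - 1)n/k$. This gives $L = 1$, and it gives the stated bound because $h \geq (D-3)/2$.

However a territory is divided into $h + 1$ districts, each of the $h$ districts that miss the gate lies within one path. So the district of the gate contains at least $h$ whole paths and has more than $hb$ vertices. By Lemma~\ref{lemSeal}, it forms a rigid pair with the adjacent hub district. Adjacent hub districts are full and joined by a single edge, so they also form a rigid pair. Thus no sequence of moves changes a hub district.

On the other hand, we get a valid partition with a different hub district by merging two adjacent districts in a territory and making one leaf of a hub district into a district of its own.
\end{proof}

\subsection{Planar Triangulations}

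The planar bound in Corollary~\ref{corPlanar} is also tight up to its constant, even for triangulations of bounded degree.

\begin{theorem}\label{thmTriangulation}
Let $k \geq 12$ and let $n$ be a positive multiple of $3k$. There is an $n$-vertex planar triangulation $G$ of maximum degree at most 10 such that $\M_s(G,k)$ is disconnected for $s = n/(3k) - 1$.
\end{theorem}

\begin{proof}
Write $n = 3ak$ and $b = 2a - 1$, so that $U = 2b + 1$ and $L = b + 2$.

To insert a \emph{tube} of length $\ell$ into a triangular face $t_0$, draw nested triangles $t_1, \dots, t_\ell$ inside it, and join vertex $i$ of $t_j$ to vertices $i$ and $i + 1$ of $t_{j-1}$, with indices modulo 3. This keeps the graph a triangulation. The $3\ell$ new vertices form three paths, or \emph{columns}, one descending from each corner of $t_0$. They also carry a Hamiltonian path, which goes around each triangle in turn.

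Take the six vertices of an octahedron as hubs, and color its faces black and white so that faces sharing an edge have different colors. Each hub lies on two black faces, and two hubs lie on at most one common black face. Insert tubes $Z_1, \dots, Z_4$ of length $b$ into the black faces. Insert a tube $R$ with $n - 6U$ vertices into one white face. The maximum degree is at most 10.

Give each hub its two columns in the black faces, which makes a full district. Since $\abs{R} - (k-6)L = (k-12)s \geq 0$ and $(k-6)U - \abs{R} = ks \geq 0$, we can cut the Hamiltonian path of $R$ into $k - 6$ districts of allowed size. The resulting partition is saturated, all its shares are at most $b$, and $L > b$. So Lemma~\ref{lemHubs} applies.

Now let $x_1, x_2, x_3$ be the corners of a white face. For each $i$ modulo 3, consider the black face containing $x_i$ and $x_{i+1}$, and reassign the innermost vertex of the column of $x_i$ there to $x_{i+1}$. All districts stay connected and keep their sizes, but the shares change. This valid partition is not reachable from the first.
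\end{proof}

\section{Open Problems}\label{secOpenProblems}

The slack that recombination needs is controlled by the degree of a spanning tree, and vertex connectivity alone does not reduce it below a constant fraction of the graph. Our bounds leave several constants and small cases undetermined.

\begin{enumerate}
\item Does Conjecture~\ref{cnjBiconnected} hold for $3 \leq k \leq 6$? Our counterexample has three full districts, so it needs $U < n/3$. Is the metagraph of a biconnected graph connected whenever $U \geq \max\{n/3,\, 2n/k\}$?
\item Does slack $n/k$ suffice on 3-connected planar graphs? Theorem~\ref{thmTriangulation} and Corollary~\ref{corPlanar} place the right multiple of $n/k$ between $1/3$ and $36$.
\item What is the threshold for Hamiltonian graphs when $4 \leq k \leq 15$, or when the maximum degree is a fixed constant? The degree in Theorem~\ref{thmHamiltonian} grows as $s$ approaches $n/k$.
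\item Can the factor $D^2$ be lowered to $D$ for biconnected graphs of maximum degree $D$? The proof of Theorem~\ref{thmQuadratic} depends on the gates being cut vertices.
\end{enumerate}

\end{document}
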